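# Finite Memory and Markov Data: Exact Exponents and Undecidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how well a randomized automaton with $m$ states can distinguish two Markov sources. Hellman and Cover (1970) solved this problem for independent observations: the optimal error decays exponentially in $m$, at a rate given by the extreme likelihood ratios. We show how far their solution extends. For binary Markov chains, we give the exponent in closed form and determine the optimal error to within four memory states. For chains on $k$ symbols, an explicit quantity approximates the exponent within a factor $2k$, while approximation within $k^{1-\varepsilon}$ is NP-hard. For sources of order two, no algorithm computes the exponent to a prescribed accuracy. The three converse arguments rest on one inequality, which limits how much evidence different memory states can extract together.

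## 1 Introduction

The theory of inference with limited memory deals mostly with independent observations. The streams monitored by small devices, such as sensor readings and packet losses, are usually serially correlated. With unlimited memory, Markov dependence is easy to handle, since one can add up the log-likelihood ratios of the transitions. A machine with few states must instead use those states both to recognize transitions and to accumulate evidence. What is the smallest error it can achieve? Can that error be read off from the transition probabilities?

For independent samples from $P$ or $Q$, with equal priors, Hellman and Cover (1970) proved that the infimum of the long-run error over time-invariant automata with $m$ states is

$$
\frac{1}{1+\gamma^{(m-1)/2}},\qquad \gamma=\max_{y,y'}\frac{P(y)Q(y')}{Q(y)P(y')}.
$$

Later work treats composite hypotheses (Lakshmanan and Chandrasekaran, 1979), random horizons (Wilson, 2014), and deterministic machines (Berg, Ordentlich, and Shayevitz, 2020). Berg, Ordentlich, and Shayevitz (2024) survey the area. To our knowledge, the exponent for Markov sources has remained unknown, even on a binary alphabet.

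The closest result is due to Managoli and Prabhakaran (2026), who find the exponent when an adversary chooses each conditional distribution from a convex set. Applied to the convex hulls of the rows of two transition matrices, their theorem gives a lower bound on our exponent. That bound is zero whenever the hulls meet, as they do for every pair of symmetric binary chains. Bucklew and Ney (1991) test Markov chains under a different memory constraint, and their exponent is in the sample size.

We obtain three results. First, binary chains admit a formula of the Hellman–Cover type, in which the two extreme likelihood ratios may come from different rows of the transition matrix but must come from different columns. Second, on larger alphabets a memory state can be reused in several contexts, and optimal reuse encodes the independence number of a graph. Third, for sources of order two the exponent is uncomputable. Hence no formula that can be evaluated numerically extends the Hellman–Cover theorem to all Markov sources.

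The last result uses the undecidability of subgroup tests, proved by Bowen, Chapman, Lubotzky, and Vidick (2024) and Bowen, Chapman, and Vidick (2025) in their refutation of the Aldous–Lyons conjecture. Subgroup tests concern permutations, whereas an automaton may use arbitrary stochastic matrices with probabilities on many scales. Our main step is to construct sources for which any nearly perfect automaton must be close to a system of permutations that passes a given test.

## 2 Model

### 2.1 Basic Setup

A **source of order $r$** on a finite alphabet $A$ has a set of contexts $Z\subseteq A^r$. In context $z$ it emits the symbol $y$ with probability $T(z,y)$. The next context, written $z\circ y$, consists of the last $r$ symbols. We assume that the chain of contexts is irreducible. The two hypotheses $P$ and $Q$ are sources with the same contexts and the same zero entries, and both start from a fixed context $z_0$.

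An **automaton** on $M=\{1,\dots,m\}$ consists of:

- a transition rule $f:M\times A\to\Delta(M)$;
- an initial distribution $g\in\Delta(M)$;
- a decision rule $a:M\to[0,1]$, the probability of announcing $P$.

The automaton reads one symbol per period. It has no clock and does not observe the context.

### 2.2 Error Probabilities

Let $e_P$ and $e_Q$ be the long-run average probabilities of a wrong announcement under the two hypotheses. Logarithms are in base two unless written $\ln$. Define

$$
e(m):=\inf\frac{e_P+e_Q}{2},\qquad E(P,Q):=\lim_{m\to\infty}-\frac1m\log e(m),
$$

where the infimum is over automata with $m$ states. Proposition 1 shows that the limit exists. The Hellman–Cover parameter of a context $z$ is

$$
\gamma_z:=\max_{y,y'}\frac{P(z,y)Q(z,y')}{Q(z,y)P(z,y')},
$$

where $y,y'$ range over the symbols that can follow $z$.

## 3 Examples

**Example 1.** Let $A=\{0,1\}$, and suppose each symbol differs from its predecessor with probability $p$ under $P$ and $q>p$ under $Q$. One could store the last symbol and run the Hellman–Cover machine on the sequence of changes. This doubles the number of states and halves the exponent.

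The loss can be avoided with a ladder of states. On a $0$, advance with a small probability $\varepsilon$, and otherwise stay. On a $1$, leave the ladder. Each rung is entered just after a $0$, so under $P$ it is passed with probability $\varepsilon(1-p)/(\varepsilon(1-p)+p)$. As $\varepsilon\to0$, each rung contributes the full likelihood ratio $\frac{(1-p)q}{p(1-q)}$.

**Example 2.** Let $P(0,0)=Q(1,1)=\frac15$ and $P(1,1)=Q(0,0)=\frac1{10}$. Then $\gamma_0=\gamma_1=\frac94$. A counter that moves up on $1$ and down on $0$ compares the frequencies of $11$ and $00$, and gains a factor $4$ per state. Theorem 1 shows that this is optimal. The exponent can therefore exceed that of every individual row.

## 4 Structure of Finite-Memory Tests

### 4.1 Bridges

All our constructions take the following form.

**Definition 1.** A **bridge** is a set of memory states whose transitions may also lead to one of two exits, *low* and *high*. It has a low entry and a high entry, each of which is a state or the opposite exit. Under each hypothesis:

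(i) from either entry, and in any context, an exit is reached almost surely;

(ii) the probability $s_\uparrow$ of going from the low entry to the high exit, and the probability $s_\downarrow$ of going from the high entry to the low exit, are positive and do not depend on the context at entry.

The **spread** of the bridge is $\Omega:=s^P_\uparrow s^Q_\downarrow/(s^P_\downarrow s^Q_\uparrow)$.

When the entries coincide, $\Omega$ is the absorption odds ratio that Liu and Miao (2025) use for independent signals. Exchanging low and high inverts $\Omega$. Adding the two rarely exited end states of Hellman and Cover turns a bridge into a test. Proofs are in the appendix.

**Lemma 1.** *If a bridge has $n$ states and spread $\Omega$, then $e(jn+2)\le 1/(1+\Omega^{j/2})$ for every $j\ge1$.*

### 4.2 A Common Budget

For the converses, we move continuously from $Q$ to $P$ and bound the rate at which the long-run odds of the two announcements change.

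Let $K$ be a positive stochastic matrix with stationary distribution $\pi$. Let $\varphi,\psi$ be nonnegative, nonzero functions on its states. Choose $h$ with

$$
(I-K)h=\frac{\varphi}{\pi(\varphi)}-\frac{\psi}{\pi(\psi)},
$$

which is possible because the right side has $\pi$-mean zero. Put $\bar h:=Kh$ and

$$
\tau_v(\ell):=\frac{\pi_v}{2}\Big(\sum_wK(v,w)\,|h_w-\ell|-|\bar h_v-\ell|\Big),\qquad \ell\in\mathbb R.
$$

**Lemma 2.** *(i) For every $\ell$, we have $\tau_v(\ell)\ge0$ and $\sum_v\tau_v(\ell)\le1$.*

*(ii) If $K$ depends smoothly on $\theta$, then*

$$
\frac{d}{d\theta}\ln\frac{\pi(\varphi)}{\pi(\psi)}=\sum_v\pi_v\sum_wK'(v,w)(h_w-\bar h_v).
$$

Part (ii) is the standard perturbation formula of Schweitzer (1968), and part (i) is a stationary, discrete form of Tanaka's formula. The function $\tau_v$ peaks at $\bar h_v$, and its height limits the contribution of $v$ to the derivative. Two states can therefore both contribute fully only if their functions barely overlap at the peaks.

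**Proposition 1.** *The limit $E(P,Q)$ exists. It equals the supremum of $(\log\Omega)/(2n)$ over all bridges, and it is at most $\frac12\sum_{z}\log\gamma_z$.*

Bounds of the last kind also follow from entrywise perturbation theory (O'Cinneide, 1993). The sharper results below use the fact that the automaton applies the same transition rule in every context.

## 5 First-Order Chains

### 5.1 Two Symbols

For a positive $2\times2$ stochastic matrix $T$, write $\rho_{xx'}(T):=T(x,0)/T(x',1)$. Define

$$
\gamma:=\max_{x,x'\in\{0,1\}}\max\left\{\frac{\rho_{xx'}(P)}{\rho_{xx'}(Q)},\frac{\rho_{xx'}(Q)}{\rho_{xx'}(P)}\right\}.
$$

**Theorem 1.** *For binary first-order chains with positive transition probabilities, and every $m\ge4$,*

$$
\frac1{1+\gamma^{m/2}}\le e(m)\le\frac1{1+\gamma^{(m-4)/2}}.
$$

*In particular, $E(P,Q)=\frac12\log\gamma$.*

When each matrix has equal rows, $\gamma$ is the parameter of Hellman and Cover.

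### 5.2 Larger Alphabets

Let $G$ be a connected graph on $k\ge2$ vertices, with independence number $\alpha(G)$. Let $T_\omega$ be the random walk on $G$ in which every edge has weight $1$ and every vertex has a loop of weight $\omega$.

**Theorem 2.** *(i) For first-order chains on $k$ symbols,*

$$
\tfrac14\max_x\log\gamma_x\le E(P,Q)\le\tfrac k2\max_x\log\gamma_x.
$$

*(ii) If $P=T_{1/(2k)}$ and $Q=T_{1/(4k)}$, then $\alpha(G)\le2E(P,Q)\le\alpha(G)+\frac12$.*

In (ii), one ladder can count repetitions of several symbols, provided that none of them can follow another.

For every $\varepsilon>0$, approximating $\alpha(G)$ within $k^{1-\varepsilon}$ is NP-hard (Håstad, 1999; Zuckerman, 2007). Adding a vertex adjacent to all others makes a graph connected and preserves $\alpha$. This gives the following.

**Corollary 1.** *For every $\varepsilon>0$, approximating $E(P,Q)$ within a factor $k^{1-\varepsilon}$ is NP-hard, even for reversible first-order chains on $k$ symbols.*

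## 6 Second-Order Sources

**Theorem 3.** *There is an algorithm that maps each Turing machine to a rational $\delta^*>0$ and a pair $P,Q$ of second-order sources with rational transition probabilities, such that:*

*(i) if the machine halts, then $E(P,Q)=1$;*

*(ii) otherwise, $E(P,Q)\le1-\delta^*$.*

An approximation of $E$ within $\delta^*/3$ would decide whether the machine halts.

**Corollary 2.** *No algorithm, given rational second-order sources $P,Q$ and a rational $\varepsilon>0$, computes $E(P,Q)$ within $\varepsilon$.*

The proof has four steps.

1. We rewrite a subgroup test as a list of relators and a list of words that must act, at each point, either as the identity or as a distinguished generator $t$.
2. The source emits these words as independent blocks. Relators carry no evidence, words of the second kind favor $P$, and $t^{-1}$ favors $Q$.
3. An action that passes the test gives a counter that runs along the orbits of $t$ and uses almost every memory state.
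4. Conversely, an exponent near $1$ forces almost every state to exhaust the budget in Lemma 2. The transition matrices are then close to permutations that pass the test.

## 7 Discussion of Assumptions

**Priors and Initial Conditions.** Other interior priors change the error by a bounded factor. A stationary start also leaves $E$ unchanged: the error is at least a constant times the error from $z_0$, and Lemma 1 applies from any start.

**Time Invariance.** The absence of a clock is essential. With a clock, a bounded number of states already achieves vanishing error for independent observations (Cover, 1969).

**Scope.** Theorem 1 determines the exponent exactly, but $e(m)$ only to within four states. The sources in Theorem 3 have common forbidden transitions, and their alphabet depends on the Turing machine. We do not decide whether $E$ is computable for strictly positive sources or for general first-order chains. For the latter, Corollary 1 excludes efficient evaluation unless $\mathrm P=\mathrm{NP}$.

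---

# Appendix: Omitted Proofs

## A Proofs for Section 4

### A.1 Proof of Lemma 1

Join two bridges by sending the high exit of the first to the low entry of the second, and the low exit of the second to the high entry of the first. Use primes for the second bridge. The result is a bridge with crossing probabilities

$$
\frac{s_\uparrow s'_\uparrow}{1-(1-s'_\uparrow)(1-s_\downarrow)}\qquad\text{and}\qquad\frac{s_\downarrow s'_\downarrow}{1-(1-s'_\uparrow)(1-s_\downarrow)}.
$$

Spreads therefore multiply, and we may assume $j=1$.

Let the low exit lead to a new state $L$, which announces $Q$ and moves to the low entry with probability $c\varepsilon$ per period. Let the high exit lead to a new state $H$, which announces $P$ and moves to the high entry with probability $\varepsilon$.

Successive sojourns in $L$ and $H$ form a two-state Markov chain with switching probabilities $s_\uparrow$ and $s_\downarrow$. The mean time of a passage through the bridge is bounded independently of $\varepsilon$. As $\varepsilon\to0$, the long-run odds of announcing $P$ thus tend to $c\,s_\uparrow/s_\downarrow$. Choose $c$ so that these odds are $\sqrt\Omega$ under $P$. They are then $1/\sqrt\Omega$ under $Q$, and both errors tend to $1/(1+\sqrt\Omega)$. ∎

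### A.2 Proof of Lemma 2

Nonnegativity is Jensen's inequality. By stationarity,

$$
\sum_v\tau_v(\ell)=\frac12\sum_v\pi_v\big(|h_v-\ell|-|\bar h_v-\ell|\big)\le\frac12\sum_v\pi_v|h_v-\bar h_v|\le1.
$$

Differentiating $\pi(I-K)=0$ gives $\pi'(I-K)=\pi K'$. The derivative in (ii) is $\pi'(I-K)h=\pi K'h$. The rows of $K'$ sum to zero, so we may subtract $\bar h_v$ in row $v$. ∎

### A.3 Preliminaries: Interpolation

For $x,y\in[0,1]$ and $\Gamma\ge1$,

$$
(1-x)(1-y)\le\Gamma xy\quad\Longrightarrow\quad\frac{x+y}2\ge\frac1{1+\sqrt\Gamma}.\tag{A.1}
$$

Indeed, with $e=(x+y)/2$, the hypothesis gives $1-2e\le(\Gamma-1)xy\le(\Gamma-1)e^2$, so $(1-e)^2\le\Gamma e^2$.

Fix an automaton and a smooth path of sources $T=T_\theta$ with a common zero pattern, from $T_0=Q$ to $T_1=P$. On $M\times Z$, put $\varphi(i,z)=a(i)$ and $\psi=1-\varphi$. We may assume that neither function vanishes identically, since otherwise the error is $\frac12$.

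Let $J$ be the transition matrix of the pair (memory state, context). Obtain $K$ from $J$ by restarting in each period, with probability $\eta>0$, from

$$
\xi=(1-\eta)(g\otimes\delta_{z_0})+\eta\cdot\text{uniform}.
$$

Then $K$ is positive, and its stationary distribution is $\pi=\eta\sum_{n\ge0}(1-\eta)^n\xi J^n$. As $\eta\to0$, this converges to the long-run average distribution of the original process, even if $J$ is reducible.

Apply Lemma 2. For a context $z'$ ending in $y$, define

$$
H_i(z'):=(1-\eta)\sum_jf(i,y)(j)\,h_{(j,z')}+\eta\,\xi(h).
$$

For $v=(i,z)$, we have $\bar h_v=\sum_yT(z,y)H_i(z\circ y)$. The derivative in Lemma 2(ii) is $\sum_vD_v$, where

$$
D_v:=\pi_v\sum_yT'(z,y)\big(H_i(z\circ y)-\bar h_v\big).
$$

By Jensen's inequality,

$$
0\le\tilde\tau_v(\ell):=\frac{\pi_v}2\Big(\sum_yT(z,y)\,|H_i(z\circ y)-\ell|-|\bar h_v-\ell|\Big)\le\tau_v(\ell).\tag{A.2}
$$

At $\ell=\bar h_v$, this gives

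$$
\pi_v\sum_yT(z,y)\big(H_i(z\circ y)-\bar h_v\big)^+=\pi_v\sum_yT(z,y)\big(H_i(z\circ y)-\bar h_v\big)^-\le1.\tag{A.3}
$$

**Lemma A.1.** *Suppose that $c(\theta)\ge0$ and that $\sum_zD_{(i,z)}\le c(\theta)$ for every automaton, every $i$, and every $\eta$. Then $e(m)\ge1/\big(1+\exp(\frac m2\int_0^1c)\big)$.*

*Proof.* Integrate over $\theta$, clear denominators, and let $\eta\to0$. This yields $(1-e_P)(1-e_Q)\le\exp(m\int_0^1c)\,e_Pe_Q$. Apply (A.1). ∎

### A.4 Proof of Proposition 1

Take $T_\theta(z,y)\propto Q(z,y)^{1-\theta}P(z,y)^\theta$. The derivative of the normalizing factor contributes zero to $D_v$, so

$$
D_v=\pi_v\sum_yT(z,y)\ln\frac{P(z,y)}{Q(z,y)}\big(H_i(z\circ y)-\bar h_v\big)\le\ln\gamma_z
$$

by (A.3). Lemma A.1 bounds the upper limit of $-\frac1m\log e(m)$ by $\frac12\sum_z\log\gamma_z$.

Let $E^*$ be the supremum over bridges. Since $e(m)$ is nonincreasing, Lemma 1 shows that the lower limit is at least $E^*$. In particular, $E^*$ is finite.

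Conversely, any automaton with $m$ states gives a bridge with $m+r$ states. From either entry, use the $r$-state string-matching automaton to wait for the word $z_0$, and then start the given automaton. In each period, stop with probability $\eta$. Exit high if it announces $P$ and low otherwise, reversing this choice with probability $\eta$.

As $\eta\to0$, we have $s^P_\downarrow=1-s^P_\uparrow\to e_P$ and $s^Q_\uparrow=1-s^Q_\downarrow\to e_Q$. Hence $(1-e_P)(1-e_Q)\le2^{2E^*(m+r)}e_Pe_Q$. By (A.1), the upper limit is at most $E^*$. ∎

## B Proof of Theorem 1

### B.1 The Lower Bound

Fix a memory state $i$. Write $p_x=T(x,0)$ and $n_x=\pi_{(i,x)}|H_i(0)-H_i(1)|$. Then

$$
D_{(i,0)}+D_{(i,1)}=\pm(n_0p_0'+n_1p_1').
$$

At $\ell=\lambda H_i(0)+(1-\lambda)H_i(1)$, with $\lambda\in[0,1]$,

$$
\tilde\tau_{(i,x)}(\ell)=n_x\min\{p_x(1-\lambda),\ \lambda(1-p_x)\}.
$$

Name the two symbols $x,y$ so that $p_x\le p_y$. By (A.2) and Lemma 2(i), applied at $\lambda=p_x$ and $\lambda=p_y$,

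$$
p_x\big[n_x(1-p_x)+n_y(1-p_y)\big]\le1,\qquad(1-p_y)\big[n_xp_x+n_yp_y\big]\le1.
$$

These inequalities define a polygon in the nonnegative quadrant. Its nonzero vertices $(n_x,n_y)$ are among

$$
\Big(\frac1{p_x(1-p_x)},0\Big),\qquad\Big(0,\frac1{p_y(1-p_y)}\Big),\qquad\Big(\frac1{p_x},\frac1{1-p_y}\Big).
$$

At these points, $n_xp_x'+n_yp_y'$ equals $(\ln\rho_{xx})'$, $(\ln\rho_{yy})'$, and $(\ln\rho_{xy})'$, respectively. Lemma A.1 therefore applies with

$$
c(\theta)=\max_{x,x'}\big|(\ln\rho_{xx'}(T_\theta))'\big|.
$$

It remains to find a path with $\int_0^1c\le\ln\gamma$.

*Case 1: $P(0,0)-Q(0,0)$ and $P(1,0)-Q(1,0)$ do not have opposite signs.* By symmetry, assume both are nonnegative. Use the straight segment. An entry with likelihood ratio $\lambda$ has logarithmic derivative $(\lambda-1)/(1+\theta(\lambda-1))$. This increases with $\lambda$, and it is nonnegative in column $0$ and nonpositive in column $1$. One pair $(x,x')$ thus attains the maximum for all $\theta$, with a nonnegative derivative. Hence $\int_0^1c\le\ln\gamma$.

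*Case 2: the two differences have opposite signs.* Let $\ln\rho_{00}$ and $\ln\rho_{11}$ vary linearly, so that their derivatives have absolute value at most $\ln\gamma$. The two entries of a row move in opposite directions, so each entry has logarithmic derivative of absolute value at most $\ln\gamma$. For $x\ne x'$, the entries $T(x,0)$ and $T(x',1)$ move in the same direction. Hence $|(\ln\rho_{xx'})'|\le\ln\gamma$ as well.

### B.2 The Upper Bound

For each of the four ratios $\rho$ and each $n\ge1$, we construct bridges with at most $n+2$ states whose spreads approach $(\rho(P)/\rho(Q))^n$ or its reciprocal. Lemma 1, after exchanging low and high if necessary, then gives the bound for $m=n+4$. The case $m=4$ is trivial. Write $p=T(0,1)$ and $q=T(1,0)$, where $T$ is the true source.

*Ladders.* The low entry waits for a $1$ and moves to the first of $n$ rungs. At a rung, the symbol $1$ causes an advance with probability $\varepsilon$, and the symbol $0$ causes a low exit with probability $\beta$. Otherwise the state is unchanged. Advancing from the last rung is the high exit. The high entry is the low exit.

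Let $v_x$ be the probability of advancing from the current rung when the last symbol was $x$, and let $V=\varepsilon+(1-\varepsilon)v_1$. Then

$$
v_0=pV+(1-p)(1-\beta)v_0,\qquad v_1=(1-q)V+q(1-\beta)v_0.
$$

Solving gives

$$
\lim_{\varepsilon\to0}\frac{v_1}{\varepsilon}=\frac{(1-\beta)p+\beta(1-q)}{\beta q}.
$$

Every rung is entered after a $1$, so $s_\uparrow=v_1^n$ and $s_\downarrow=1$. The choice $\beta=1$ handles $\rho_{11}=q/(1-q)$. Letting $\beta\to0$ after $\varepsilon\to0$ handles $\rho_{10}=q/p$. Exchanging the symbols handles $\rho_{00}$.

*Counters.* Use positions $1,\dots,n$, moving up on $1$ and down on $0$, with exits at $0$ and $n+1$. The low entry waits for a $1$ and moves to position $1$. The high entry waits for a $0$ and moves to position $n$.

Put $\rho=\rho_{01}=(1-p)/(1-q)$. The function of position and last symbol given by $(j,1)\mapsto q\rho^j$ and $(j,0)\mapsto p\rho^{j+1}$ is harmonic. For $p\ne q$, optional stopping gives

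$$
s_\uparrow=\frac{q-p}{q\rho^n-p},\qquad s_\downarrow=\frac{(q-p)\rho^n}{q\rho^n-p}.
$$

Thus $s_\downarrow/s_\uparrow=\rho^n$. By continuity, this also holds when $p=q$. ∎

## C Proof of Theorem 2

(i) The upper bound follows from Proposition 1. For the lower bound, fix $x$ with $\gamma_x>1$ and symbols $y,y'$ attaining $\gamma_x$. Both entries lead to a state that waits for $x$. A second state then exits high on $y$, exits low on $y'$, and otherwise returns to the first. This bridge has two states and spread $\gamma_x$.

(ii) Interpolate with $\omega=2^\theta/(4k)$. For $v=(i,x)$, (A.3) gives

$$
D_v=\ln2\cdot\pi_vT(x,x)\big(H_i(x)-\bar h_v\big)\le\ln2.
$$

Suppose $x$ has a neighbor $y$ with $H_i(y)\ge H_i(x)$. Since $T(x,x)=\omega T(x,y)$, (A.3) gives $D_v\le\omega\ln2\le(\ln2)/(2k)$. The vertices without such a neighbor form an independent set. Hence $\sum_xD_{(i,x)}\le(\alpha(G)+\frac12)\ln2$, and Lemma A.1 gives the upper bound.

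For the lower bound, let $\{x_1,\dots,x_\alpha\}$ be a largest independent set. Use waiting states $w_1,\dots,w_\alpha$ and one ladder with $n$ rungs:

- State $w_j$ waits for $x_j$ and then moves to the first rung.
- At a rung, a symbol in the independent set causes an advance with probability $\varepsilon$, and otherwise no change. Any other symbol causes a low exit.
- Advancing from the last rung on $x_j$ leads to $w_{j+1}$, or to the high exit if $j=\alpha$.
- The low entry is $w_1$, and the high entry is the low exit.

The only member of the independent set that can follow $x_j$ is $x_j$ itself. Therefore

$$
s_\uparrow=\prod_{j=1}^{\alpha}\Big(\frac{\varepsilon\omega}{\varepsilon\omega+\deg x_j}\Big)^n,
$$

and $\Omega\to2^{\alpha n}$ as $\varepsilon\to0$. Proposition 1 gives $2E\ge\alpha n/(n+\alpha)$. Let $n\to\infty$. ∎

## D Proof of Theorem 3

### D.1 Preliminaries: Subgroup Tests

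Free groups act on the right. A *challenge* $(W,\mathcal B)$ consists of a finite subset $W$ of the free group on a finite set $S$, and a family $\mathcal B$ of subsets of $W$. A point $x$ of an action *passes* if $\{w\in W:xw=x\}\in\mathcal B$. A *subgroup test* is a rational probability distribution on finitely many challenges. Its *sofic value* is the supremum, over actions on finite sets, of the probability that a uniform point passes a random challenge.

We use the following result. This combined form is also stated by Goldbring (2024).

**Theorem D.1** (Bowen, Chapman, Lubotzky, and Vidick, 2024; Bowen, Chapman, and Vidick, 2025). *From a Turing machine one can compute a subgroup test and a rational $\lambda>0$ such that the sofic value is $1$ if the machine halts, and at most $1-\lambda$ otherwise.*

Replace the challenges of positive probability by their conjunction. This cannot increase the sofic value, and it preserves the value $1$. We may therefore work with one challenge $(W,\mathcal B)$, whose sofic value we denote by $\mathrm{val}$.

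### D.2 From Tests to Relators

A *color* is a pair $c=(B,k)\in\mathcal B\times\{0,\dots,2|W|\}$. Add to $S$ a generator $t$, a generator $u_c$ for each color, and a generator $z_w$ for each $w\in W$.

The list of relators $\mathcal R$ contains the unreduced word $ss^{-1}$ for every generator $s$, old or new. It also contains $v(v')^{-1}$ for each of the following equations $v=v'$:

- (R1) $tw=wt$ and $tu_c=u_ct$, for all $w\in W$ and all colors $c$;
- (R2) $\prod_cu_c=t$, with the product in a fixed order;
- (R3) $tz_w=wz_wt$, for all $w\in W$;
- (R4) $u_cz_w=z_wu_c$, whenever $c=(B,k)$ and $w\in B$.

The list $\mathcal U$ consists of $t$, all $u_c$, and all words $wu_cw^{-1}u_c$ with $c=(B,k)$ and $w\in W\setminus B$.

In an action of the enlarged free group, call a point $y$ **valid** if:

- $yr=y$ for all $r\in\mathcal R$;
- $yu\in\{y,yt\}$ for all $u\in\mathcal U$;
- $y$, $yt$, and $yt^2$ are distinct.

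**Lemma D.1.** *If $y$ and all the points $yz_w$ are valid, then $y$ passes.*

*Proof.* By (R2), some $u_c$ moves $y$, so $yu_c=yt$. Write $c=(B,k)$.

Let $w\in B$. By (R4), $yz_wu_c=ytz_w\ne yz_w$. Validity of $yz_w$ gives $yz_wu_c=yz_wt$. By (R3), $yz_wt=ytz_w=ywz_wt$, so $yw=y$.

Let $w\in W\setminus B$. If $yw=y$, then (R1) gives $ywu_cw^{-1}u_c=yt^2$, contradicting validity. Hence the elements of $W$ that fix $y$ are exactly those of $B$. ∎

### D.3 The Sources

Treat generators and their formal inverses as symbols, and add the symbols $\#$ and $*$. For each entry $w=a_1\cdots a_l$ of $\mathcal R$ or $\mathcal U$, introduce fresh *markers* $\mu_1,\dots,\mu_l$ and put

$$
[w]:=\mu_1a_1\cdots\mu_la_l\,\#.
$$

The blocks and their signs are as follows.

| Type | Blocks $b$ | Sign $\chi(b)$ |
|---|---|---|
| Plus | $[u]$ for $u\in\mathcal U$ | $+1$ |
| Minus | $t^{-1}\#$ | $-1$ |
| Neutral | $[r]$ for $r\in\mathcal R$; $\#$; $*\#$; $*\mu\#$ for each marker $\mu$; $tt^{-1}\#$ | $0$ |

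For $\theta\in[0,1]$, concatenate independent blocks drawn with probabilities $p_b(\theta)\propto2^{\theta\chi(b)}$. Let $Q$ correspond to $\theta=0$ and $P$ to $\theta=1$. The initial context is $\#\#$.

The last two symbols determine the part of the current block that has been read. This is clear if one of them is $\#$, and every other occurring pair appears at exactly one place in the list of blocks. Thus $P$ and $Q$ are irreducible second-order sources with rational probabilities and the same zero entries.

### D.4 From Actions to Automata

**Lemma D.2.** *$E(P,Q)\ge\mathrm{val}$.*

*Proof.* Take an action on a finite set $X$ with passing points $x_1,\dots,x_q$, where $q\ge1$. Join $x$ to $xw$ whenever $w\in W$ and $xw\ne x$. This graph has degree at most $2|W|$, so it has a proper vertex coloring $k:X\to\{0,\dots,2|W|\}$. Give each passing point the color $(\{w\in W:xw=x\},k(x))$. The other points receive no color.

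Let $N\ge3$ be a multiple of $|X|!$. On $X\times\mathbb Z_N$, let $S$ act on the first coordinate, and set

$$
(x,n)t=(x,n+1),\qquad(x,n)z_w=(xw^n,n),\qquad(x,n)u_c=(x,\,n+\mathbf 1\{x\text{ has color }c\}).
$$

Equations (R1) and (R3) hold everywhere, and (R2) holds above passing points. For (R4), every point of color $c$ is fixed by $w$. Hence, above each $w$-orbit, at least one of $u_c$ and $z_w$ is the identity, and they commute.

A word $wu_cw^{-1}u_c$ in $\mathcal U$ adds to $n$ the indicators that $xw$ and $x$ have color $c$. If $x$ has color $c$, then $xw\ne x$, so the two cannot both have it. Thus every word of $\mathcal U$ shifts each line $\{x\}\times\mathbb Z_N$ by $0$ or by $1$.

Build a bridge on $X\times\mathbb Z_N$, with two additional entry states. Generators and their inverses act as above. Markers and $*$ act as the identity. So does $\#$, except that it sends

$$
(x_j,N-1)\mapsto(x_{j+1},1),\qquad(x_j,0)\mapsto(x_{j-1},N-2).
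$$

Moving past $x_q$ is the high exit, and moving below $x_1$ is the low exit. The low and high entries wait for $\#$ and then move to $(x_1,1)$ and $(x_q,N-2)$, respectively.

At the ends of blocks, this is a birth–death chain with $q(N-2)$ levels. At each level, the ratio of the upward to the downward probability is $4^\theta$ times a positive constant. The ratio $s_\uparrow/s_\downarrow$ is the product of these ratios, so $\Omega=4^{q(N-2)}$. Proposition 1 gives $E\ge q(N-2)/(|X|N+2)$. Let $N\to\infty$. ∎

### D.5 From Automata to Actions

Fix an automaton with $m$ states. Let $F_y$ be its transition matrix on the symbol $y$, and let $F_b$ be the product of these matrices along a block $b$. For $0<\eta\le\frac12$, put $\xi=(1-\eta)g+\eta\cdot\text{uniform}$ and

$$
\tilde F_b(i,j)=(1-\eta)F_b(i,j)+\eta\,\xi_j,\qquad K=\sum_bp_b(\theta)\tilde F_b.
$$

If there are $n_0$ blocks, then $p_b\tilde F_b\ge\kappa F_b$ entrywise, where $\kappa:=1/(8n_0)$.

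Apply Lemma 2 to this matrix on $M$, with $\varphi$ and $\psi$ the indicators of two states $i_1$ and $i_2$. Then $\frac d{d\theta}\log(\pi_{i_1}/\pi_{i_2})=\sum_iD_i$, where now

$$
D_i:=\pi_i\sum_{b,j}\chi(b)\,p_b\tilde F_b(i,j)(h_j-\bar h_i).
$$

Call $\pi_ip_b\tilde F_b(i,j)|h_j-\bar h_i|$ the **mass** of the move $(b,j)$ from $i$. The move is upward if $h_j>\bar h_i$ and downward if $h_j<\bar h_i$. The upward moves have total mass $\tau_i(\bar h_i)\le1$, and so do the downward moves. Hence

$$
D_i\le(\text{mass of upward plus moves})+(\text{mass of downward minus moves})\le2.\tag{D.1}
$$

**Lemma D.3.** *Let $c\ge0$. Suppose that, for all large $m$, we have $\sum_iD_i\le cm$ for every automaton and all $\eta,\theta,i_1,i_2$. Then $E(P,Q)\le c/2$. In particular, $E(P,Q)\le1$.*

*Proof.* Let $\nu^P$ and $\nu^Q$ be the long-run average distributions of the memory state at the ends of blocks. Integrating over $\theta$ and letting $\eta\to0$ gives $\nu^P_i\nu^Q_j\le2^{cm}\nu^Q_i\nu^P_j$ for all $i,j$.

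Define $\Phi(i)\in[0,1]$ as follows. Sum, over all blocks, the expected number of announcements of $P$ while that block is read from state $i$. Divide by the sum of the block lengths. Multiplying the preceding inequality by $\Phi(i)(1-\Phi(j))$ and summing gives

$$
\nu^P(\Phi)\,\nu^Q(1-\Phi)\le2^{cm}\,\nu^Q(\Phi)\,\nu^P(1-\Phi).
$$

The long-run error is the long-run mean number of errors per block divided by the mean block length. Block weights are equal under $Q$ and lie in $[\frac12,2]$ under $P$. Thus $e_Q=\nu^Q(\Phi)$ and $e_P\ge\frac14\nu^P(1-\Phi)$. By (A.1), $e(m)\ge\frac14(1+2^{cm/2})^{-1}$. The last claim follows from (D.1). ∎

For stochastic matrices on $M$, let $d(F,F')=\frac1{2m}\sum_{i,j}|F(i,j)-F'(i,j)|$. If $\sigma$ and $\sigma'$ are permutation matrices, then

$$
d(FF',\sigma\sigma')\le d(F,\sigma)+d(F',\sigma').\tag{D.2}
$$

**Lemma D.4.** *If $FF'$ is within $\varepsilon$ of a permutation matrix, then each of $F$ and $F'$ is within $6\varepsilon$ of a permutation matrix.*

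*Proof.* After multiplying $F'$ on the right by a permutation, assume $d(FF',I)\le\varepsilon$. Put $\varepsilon_i=1-(FF')(i,i)$. These numbers average at most $\varepsilon$, so all but $2\varepsilon m$ of them are below $\frac12$.

For those $i$, the sets $J_i=\{j:F'(j,i)>\frac12\}$ are nonempty and disjoint. At most $2\varepsilon m$ of them can have more than one element. If $J_i=\{j\}$, then

$$
1-\varepsilon_i\le F'(j,i),\qquad1-\varepsilon_i\le F(i,j)+\tfrac12\big(1-F(i,j)\big).
$$

Extend these assignments $i\mapsto j$ to a permutation $\sigma$. Then $d(F,\sigma)\le4\varepsilon+2\varepsilon$ and $d(F',\sigma^{-1})\le4\varepsilon+\varepsilon$. ∎

**Proposition D.1.** *There is a constant $C$, computable from the challenge, with the following property. If $0<\delta<\kappa^2/16$, $m\ge2/\delta$, and $\sum_iD_i\ge(2-\delta^2)m$, then $\mathrm{val}\ge1-C\delta$.*

*Proof.* All constants implicit in $O(\delta)$ depend only on the list of blocks and are computable from it.

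Call $i$ **good** if $D_i\ge2-\delta$ and $i\notin\{i_1,i_2\}$. By (D.1), at most $\delta m+2\le2\delta m$ states are not good. For a good state $i$:

- $\bar h_i=h_i$;
- the upward plus moves and the downward minus moves each have total mass at least $1-\delta$;
- all other moves together have mass at most $\delta$.

*Step 1: good states are separated.* If $k$ is good, then $\tau_k(h_k)\ge1-\delta$. Lemma 2(i) gives

$$
\tau_i(h_k)\le\delta\qquad\text{for all }i\ne k.\tag{D.3}
$$

The function $\tau_i$ is Lipschitz with constant $\pi_i$. Hence, for distinct good states $i$ and $k$,

$$
\pi_i|h_k-h_i|\ge1-2\delta\ge\tfrac12.\tag{D.4}
$$

*Step 2: neutral blocks nearly fix most states.* For good $i$, let $N_i=\{j:|h_j-h_i|<1/(4\pi_i)\}$. Applying (D.4) in both orders shows that these sets are disjoint. Each contains exactly one good state, so at most $2\delta m$ of them are not singletons.

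If $N_i=\{i\}$ and $b$ is neutral, the moves from $i$ on $b$ have mass at least $\frac\kappa4(1-F_b(i,i))$. Thus $1-F_b(i,i)\le4\delta/\kappa$. It follows that $d(F_b,I)=O(\delta)$ for every neutral block.

*Step 3: rounding.* Every symbol occurs in a neutral block. Repeated use of Lemma D.4 shows that every $F_y$ is within $O(\delta)$ of a permutation $\sigma_y$.

Apply (D.2) to the blocks $\#$, $*\#$, and $*\mu\#$, in that order. This shows that $\sigma_\#$, $\sigma_*$, and all $\sigma_\mu$ are within $O(\delta)$ of $I$. The blocks $[ss^{-1}]$ then show that $\sigma_{s^{-1}}$ is within $O(\delta)$ of $\sigma_s^{-1}$.

Let each generator $s$ act on $M$ by $\sigma_s$. For each listed word $w$, the matrix $F_{[w]}$ is within $O(\delta)$ of the action of $w$. Likewise, $F_{t^{-1}\#}$ is within $O(\delta)$ of the action of $t^{-1}$. By Step 2 and Markov's inequality, all but $O(\delta)m$ states $i$ are **regular**, meaning that:

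- $ir=i$ for all $r\in\mathcal R$;
- $i$ and all $iu$, for $u\in\mathcal U$, are good;
- the entries $F_t(i,it)$, $F_{t^{-1}\#}(it,i)$, and $F_{[u]}(i,iu)$, for $u\in\mathcal U$, are at least $\frac12$.

*Step 4: $t$ moves every regular state.* The neutral block $tt^{-1}\#$ is at least as likely as the minus block, and

$$
\tilde F_{tt^{-1}\#}(i,j)\ge F_t(i,i)\,\tilde F_{t^{-1}\#}(i,j).
$$

Comparing masses at a good state gives $\delta\ge F_t(i,i)(1-\delta)$. Hence $F_t(i,i)<\frac12$, and $it\ne i$ whenever $i$ is regular.

*Step 5: a word of $\mathcal U$ that moves a regular state agrees with $t$ there.* Let $i$ be regular and $u\in\mathcal U$. If $iu\ne i$, then (D.4) shows that the move $([u],iu)$ has mass at least $\kappa/4>\delta$. It must therefore be upward. In particular, $j:=it$ satisfies $h_j>h_i$.

The plus move from $i$ to $j$ and the minus move from $j$ to $i$ each have mass at most $1$. With (D.4), this places both $\pi_i(h_j-h_i)$ and $\pi_j(h_j-h_i)$ in $[\frac12,\frac2\kappa]$. Thus

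$$
\kappa/4\le\pi_i/\pi_j\le4/\kappa.
$$

Suppose that $k:=iu\notin\{i,j\}$. Then $h_k>h_i$ and $h_k\ne h_j$. From the definition, $\tau_v(\ell)=\pi_v\sum_wK(v,w)(h_w-\ell)^+$ for $\ell\ge\bar h_v$, and $\tau_v(\ell)=\pi_v\sum_wK(v,w)(\ell-h_w)^+$ for $\ell\le\bar h_v$.

If $h_k>h_j$, then (D.4) gives

$$
\tau_i(h_j)\ge\frac\kappa2\pi_i(h_k-h_j)\ge\frac{\kappa\pi_i}{4\pi_j}\ge\frac{\kappa^2}{16}.
$$

If $h_k<h_j$, it gives

$$
\tau_j(h_k)\ge\frac\kappa2\pi_j(h_k-h_i)\ge\frac{\kappa\pi_j}{4\pi_i}\ge\frac{\kappa^2}{16}.
$$

Both conclusions contradict (D.3). Hence $iu\in\{i,it\}$.

If $i$ and $it$ are both regular, then $h_i<h_{it}<h_{it^2}$, so $i$ is valid. Thus all but $O(\delta)m$ states are valid. Since each $z_w$ is a permutation, Lemma D.1 shows that all but $O(\delta)m$ states pass the challenge. ∎

### D.6 Completing the Proof

Given a Turing machine, compute the challenge and $\lambda$ as in Section D.1, and then the sources $P,Q$. Choose a rational $\delta>0$ with $\delta<\kappa^2/16$ and $C\delta<\lambda$.

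If the machine halts, then $\mathrm{val}=1$, and Lemmas D.2 and D.3 give $E(P,Q)=1$.

Otherwise, $\mathrm{val}\le1-\lambda<1-C\delta$. Proposition D.1 implies that $\sum_iD_i<(2-\delta^2)m$ whenever $m\ge2/\delta$. Lemma D.3 gives $E(P,Q)\le1-\delta^2/2$. Take $\delta^*=\delta^2/2$. ∎

## References

Berg, T., O. Ordentlich, and O. Shayevitz (2020). "Binary hypothesis testing with deterministic finite-memory decision rules." arXiv:2005.07445.

Berg, T., O. Ordentlich, and O. Shayevitz (2024). "Statistical inference with limited memory: A survey." arXiv:2312.15225.

Bowen, L., M. Chapman, A. Lubotzky, and T. Vidick (2024). "The Aldous–Lyons conjecture I: Subgroup tests." arXiv:2408.00110.

Bowen, L., M. Chapman, and T. Vidick (2025). "The Aldous–Lyons conjecture II: Undecidability." arXiv:2501.00173.

Bucklew, J. A., and P. E. Ney (1991). "Asymptotically optimal hypothesis testing with memory constraints." *Annals of Statistics* 19, 982–998.

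Cover, T. M. (1969). "Hypothesis testing with finite statistics." *Annals of Mathematical Statistics* 40, 828–835.

Goldbring, I. (2024). "Undecidability and incompleteness in quantum information theory and operator algebras." arXiv:2409.08342.

Håstad, J. (1999). "Clique is hard to approximate within $n^{1-\varepsilon}$." *Acta Mathematica* 182, 105–142.

Hellman, M. E., and T. M. Cover (1970). "Learning with finite memory." *Annals of Mathematical Statistics* 41, 765–782.

Lakshmanan, K. B., and B. Chandrasekaran (1979). "Compound hypothesis testing with finite memory." *Information and Control* 40, 223–233.

Liu, Q., and Y. Miao (2025). "Asymmetric rationality: Protocol design and behavioral anomalies." arXiv:2510.23951.

Managoli, M. A., and V. M. Prabhakaran (2026). "Memory constrained adversarial hypothesis testing." arXiv:2605.12063.

O'Cinneide, C. A. (1993). "Entrywise perturbation theory and error analysis for Markov chains." *Numerische Mathematik* 65, 109–120.

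Schweitzer, P. J. (1968). "Perturbation theory and finite Markov chains." *Journal of Applied Probability* 5, 401–413.

Wilson, A. (2014). "Bounded memory and biases in information processing." *Econometrica* 82, 2257–2294.

Zuckerman, D. (2007). "Linear degree extractors and the inapproximability of max clique and chromatic number." *Theory of Computing* 3, 103–128.
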